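\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BP{\mathbb P}
\def\BT{\mathbb T}
\def\CO{\mathcal O}
\def\CL{\mathcal L}
\def\CN{\mathcal N}
\def\CR{\mathcal R}
\def\fg{\mathfrak g}
\def\fb{\mathfrak b}
\def\fp{\mathfrak p}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\bX{\overline X}
\def\bC{\overline C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
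\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ld}{ld}

\begin{document}
\title{Adjoint Reidemeister torsions of once-punctured surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Gang, Kim and Yoon predicts that the inverse adjoint Reidemeister torsions of a one-cusped hyperbolic $3$-manifold sum to zero over a generic level set of a boundary trace function. It has been verified for some families whose character varieties can be written down. We prove it, for every slope, for all hyperbolic once-punctured surface bundles of any genus that contain no closed essential surface. In particular, a nontrivial small fibered knot in $S^3$ satisfies the identity exactly when it is hyperbolic. We also prove the closed analogue for all but finitely many nondegenerate surgeries on a small hyperbolic fibered knot.
\end{abstract}

\maketitle

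\section{Introduction}
The physics of wrapped M5-branes led D.~Gang, S.~Kim and S.~Yoon to predict a linear relation among the inverse adjoint Reidemeister torsions of a hyperbolic $3$-manifold.

\begin{conjecture*}[{\cite[Conjecture 1.1]{GKY}}]
Let $M$ be a compact $3$-manifold whose boundary is a torus and whose interior is hyperbolic. Assume that every component of the variety of irreducible $\SL_2(\BC)$-characters of $\pi_1(M)$ is a curve. Then for each slope $\gamma$ and generic $c\in\BC$,
\begin{equation}\label{eq:vanishing}
\sum_{[\rho]\in\tr_\gamma^{-1}(c)}\frac1{\BT_{M,\gamma}(\rho)}=0 .
\end{equation}
The sum is over irreducible characters with $\tr\rho(\gamma)=c$, and $\BT_{M,\gamma}$ is the sign-refined adjoint torsion with respect to $\gamma$.
\end{conjecture*}

The figure-eight knot was treated in~\cite{GKY}. Yoon proved the identity for hyperbolic twist knots~\cite{Yoon} and, for the meridian, for hyperbolic two-bridge knots~\cite{Yoon2}. Tran and Yamaguchi~\cite{TY} proved it for hyperbolic once-punctured torus bundles of tunnel number one, and found that the sum is $\pm2$ for torus knots. See~\cite{TeY} for a recent account and~\cite{PY} for connected sums. In each of these hyperbolic families, the proof starts from explicit equations for the character variety and checks the degree condition in a global residue theorem.

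Our aim is to derive the identity from topological hypotheses, with no equations for the character variety. Recall that $M$ is \emph{small} if it contains no closed essential surface.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $M$ be a small hyperbolic once-punctured surface bundle of any genus. Then \eqref{eq:vanishing} holds for every slope $\gamma$ and all but finitely many $c$.
\end{theorem*}

The conjecture presupposes that the torsions in \eqref{eq:vanishing} are defined, which fails on a nonreduced component of the character scheme. The theorem covers that case too, if the corresponding terms are read as residues (Definition~\ref{def:term}). It applies to hyperbolic once-punctured torus bundles, which are small by~\cite{FH}, and so it contains the vanishing theorem of~\cite{TY}. It also applies to all hyperbolic fibered knots that are two-bridge~\cite{HT} or Montesinos with three tangles~\cite{Oertel}. Together with the computation for torus knots in~\cite{TY}, it gives a criterion for hyperbolicity.

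\begin{corollary*}[Corollary~\ref{cor:detect}]
A nontrivial small fibered knot in $S^3$ is hyperbolic if and only if \eqref{eq:vanishing} holds for its meridian.
\end{corollary*}

A similar identity is expected for closed hyperbolic manifolds~\cite{BGP}. Wakijo~\cite{Wakijo} studied it for certain surgeries on the knots $4_1$ and $5_2$. Call a closed $3$-manifold $N$ \emph{nondegenerate} if $H^1(N;\mathrm{Ad}\,\rho)=0$ for all $\rho\colon\pi_1(N)\to\SL_2(\BC)$.

\begin{theorem*}[Theorem~\ref{thm:closed}]
Fix a small hyperbolic fibered knot in $S^3$. With finitely many exceptions, every nondegenerate manifold $N$ obtained by Dehn surgery on it satisfies $\sum_{[\rho]}1/\BT_N(\rho)=0$, where $[\rho]$ runs over all irreducible characters.
\end{theorem*}

We make no claim about the conjecture for manifolds that are not fibered or not small.

As in~\cite{GKY,Yoon}, the sum is a sum of residues. We regard the inverse torsion as a differential form on a curve, following~\cite{Marche,Benard}. The difficulty lies at the ideal points. B\'enard~\cite{Benard} bounded the order of vanishing there from above, whereas we must control poles. We show that their residues cancel in groups. The curve is the fixed locus of the monodromy on a character variety $X$ of the fiber, and the form is the local term of a holomorphic Lefschetz formula. We extend it to compactifications of $X$ by means of the logarithmic diagonal of Kato and Saito~\cite{KS}. The proof then has two main steps.
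\begin{enumerate}
\item A fixed point at infinity that survives all blow-ups gives an invariant valuation, and then a semilinear action of $\pi_1(M)$ on a tree. Smallness implies that, on a suitable compactification, the boundary eigenvalues go to infinity in a definite direction at every such point (Proposition~\ref{prop:rays}).
\item We deform the diagonal by translations in a Fock--Goncharov torus~\cite{FG}. Since the monodromy preserves no system of curves and arcs, the total residue in each direction is zero (Proposition~\ref{prop:residue}).
\end{enumerate}
The use of trees goes back to Culler and Shalen~\cite{CS}, and the use of $K_2$ to control boundary eigenvalues to~\cite{CCGLS}.

\section{Preliminaries}
\subsection{Surface bundles and actions on trees}
Let $F$ be a compact oriented surface of genus $g\ge1$ with one boundary component. Its fundamental group $\Pi$ is free on $w_1,\dots,w_{2g}$, and $\partial F$ represents $\lambda=\prod_i[w_{2i-1},w_{2i}]$. Let $\phi$ be a homeomorphism of $F$ fixing $\partial F$ pointwise, and let $M$ be its mapping torus. Then
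\[\pi_1(M)=\la\Pi,\mu\mid \mu^{-1}w\mu=\phi(w)\ \text{ for } w\in\Pi\ra,\qquad \pi_1(\partial M)=\la\mu,\lambda\ra .\]
\emph{We assume throughout that $M$ is hyperbolic and small.} Thus $\phi$ is pseudo-Anosov. Also $b_1(M)=1$, since otherwise $M$ contains a closed nonseparating essential surface.

We will use the following two known results.

\begin{theorem}[{\cite[\S2.3]{CS}}]\label{thm:CS}
Suppose that the fundamental group of a compact orientable irreducible $3$-manifold with torus boundary acts on a simplicial tree without inversions. If the peripheral subgroup fixes a vertex and the whole group does not, then the manifold contains a closed essential surface.
\end{theorem}

\begin{theorem}[\cite{BMS,AvdD}]\label{thm:AKE}
Let $(k,v)$ be a valued field of residue characteristic zero, with an automorphism $\sigma$ such that $v\circ\sigma=v$. Consider finitely many conditions $P=0$, $v(P)=0$ or $v(P)<0$, where each $P$ is an integer polynomial in some unknowns and their images under $\sigma$. If they have a solution in $k$, then they have one in a field of Laurent series on which $\sigma$ acts through an automorphism of the coefficient field.
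\end{theorem}

This is a case of the Ax--Kochen--Ershov principle for isometries proved in those papers. The principle concerns $\sigma$-henselian fields in which every value is attained by a fixed element, and says that their elementary theory is determined by the residue difference field and the value group. The field $k$ embeds in such a field with nontrivial divisible value group, namely a model of the model companion in~\cite{BMS}. If $\mathbf k$ is its residue field, then it is elementarily equivalent to the Puiseux field $\bigcup_n\mathbf k((t^{1/n}))$.

\subsection{The framed character variety of the fiber}
For $\rho\colon\Pi\to\SL_2(\BC)$ and $w\in\Pi$, let $c_w(\rho)$ be the $(2,1)$-entry of $\rho(w)$. Let $R$ be the set of $\rho$ such that $\rho(\lambda)$ is upper triangular and $\rho(\Pi)$ is not. Let $\ell$ be the $(1,1)$-entry of $\rho(\lambda)$. The group $B$ of matrices
\[b(a,t)=\begin{bmatrix}a&t\\0&1\end{bmatrix}\]
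acts on $R$ by conjugation, and $b(a,t)$ multiplies each $c_w$ by $a^{-1}$. Put $X=R/B$ and $X_w=\{c_w\ne0\}\subset X$. We only use those $w$ for which $X_w$ is nonempty.

Every point of $X_w$ has a unique representative $\rho_w$ for which the second row of $\rho_w(w)$ is $(1,0)$. This makes $X_w$ affine and gives a representation $\rho_w\colon\Pi\to\SL_2(\CO(X_w))$. The map $[c_{w_1}:\dots:c_{w_{2g}}]\colon X\to\BP^{2g-1}$ is affine, so $X$ is quasi-projective.

The map $\rho\mapsto\rho\circ\phi$ induces an automorphism $\phi$ of $X$ that preserves $\ell$. Put $u_w=c_{\phi(w)}/c_w$. From the normalization and the equality $\phi^*\rho_w=\rho_{\phi(w)}\circ\phi$ we get
\begin{align}
\rho_{w'}&=b\,\rho_w\,b^{-1}, & b&=b(c_{w'}/c_w,*),\label{eq:change}\\
\phi^*\rho_w&=b\,(\rho_w\circ\phi)\,b^{-1}, & b&=b(u_w,*).\label{eq:semilinear}
\end{align}
Moreover
\begin{equation}\label{eq:cocycle}
u_{w'}/u_w=\phi^*r/r\qquad\text{for } r=c_{w'}/c_w .
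\end{equation}

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item $X$ is smooth and irreducible of dimension $d=6g-3$, and $\ell\colon X\to\BC^*$ is a submersion.
\item $X$ has a nowhere vanishing $d$-form $\Omega$ such that $\phi^*\Omega/\Omega$ is constant.
\item Let $\CO\supset\BC$ be a valuation ring with fraction field $k$. A $k$-point of $X$ extends to an $\CO$-point if the traces of all elements of $\Pi$ lie in $\CO$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\fg=\mathfrak{sl}_2$ and let $\fb\subset\fg$ be the upper triangular subalgebra. The differential of $\rho\mapsto\rho(\lambda)$ has image $\mathfrak z^\perp$, where $\mathfrak z\subset\fg$ is the centralizer of $\rho$~\cite{Goldman}. A nonzero element of $\fb$ has $\BC e_1$ as an eigenspace, so $\mathfrak z\cap\fb=0$ for $\rho\in R$. Hence $\mathfrak z^\perp+\fb^\perp=\fg$. Since $\fb^\perp$ annihilates $e_1$, the first column $(\ell,c_\lambda)$ of $\rho(\lambda)$ is a submersion $\SL_2(\BC)^{2g}\to\BC^2$ along $R$. This proves everything but irreducibility.

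The dense subset $\ell^2\neq1$ of $X$ is the image of an open subset of the double cover of $\SL_2(\BC)^{2g}$ defined by $\sqrt{\tr^2\rho(\lambda)-4}$. This cover is irreducible. Indeed, send $w_1,w_2$ to opposite elementary matrices with entries $1,t$, and the other generators to the identity. Then $\tr^2\rho(\lambda)-4=t^2(t^2+4)$, which is not a square.

(2) Let $\Omega_0$ be the Haar form on $\SL_2(\BC)^{2g}$. All units on this variety are constant, so $\phi$ preserves $\Omega_0$ up to a constant. Take the residue of $\Omega_0/c_\lambda$ along $R$, and contract it with the two vector fields that generate the action of $B$. Pullback by $b(a,t)$ multiplies the residue by $a$ and the product of the vector fields by $a^{-1}$. So the result descends to $X$.

(3) Choose a generator $w$ for which $c_w$ has least valuation. Write $\rho_w(w)=\left[\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right]$ and $\rho_w(w_i)=\left[\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right]$. Then $c$, $t$, $a+e$ and $ta+b-c$ lie in $\CO$. So $ae-bc=1$ is a monic quadratic equation for $a$ over $\CO$, and all entries lie in $\CO$.
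\end{proof}

We write $K=\BC(X)$. Valuations of fields containing $\BC$ will be trivial on $\BC$.

\subsection{Review of the Fock--Goncharov coordinates}\label{subsec:FG}
The facts in this paragraph are from~\cite{FG}. An ideal triangulation of the interior of $F$ has $d$ edges. A point of $X$ assigns the lines $\rho(w)\BC e_1$ to the lifts of the puncture. On the open set $T\subset X$ where the two ends of each edge have distinct lines, each edge $e$ has a cross-ratio coordinate $x_e$. These coordinates identify the corresponding set of framed $\mathrm{PGL}_2$-local systems with $(\BC^*)^d$, and $\prod_ex_e=\pm\ell^{\pm1}$. The flip of an edge $k$ inverts $x_k$ and multiplies each other $x_e$ by a power of $1+x_k^{\pm1}$. Integer vectors that transform under flips by the tropical versions of these formulas are in natural bijection with integral laminations~\cite[\S12]{FG}. Such a lamination is a weighted system of disjoint essential curves and arcs, with a sign at the puncture if there are arcs. The zero vector corresponds to the empty system.

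The map $T\to(\BC^*)^d$ is a finite \'etale cover, given by the choices of a lift to $\SL_2$. It is connected by Lemma~\ref{lem:X}, so $T$ is a torus. We fix coordinates $y_1,\dots,y_d$ on $T$ such that $\ell$ is a constant times a power of $y_d$. An edge of the triangulation gives an element $w_0\in\Pi$ with $T\subset X_{w_0}$.

Call a valuation $v\colon K^*\to\BZ$ \emph{graded} if $v(\sum_af_ay^a)=\min_av(f_ay^a)$ whenever the $y^a$ are distinct monomials in $y_1,\dots,y_{d-1}$ and $f_a\in\BC[y_d]$. The next lemma is the only place where we need $\phi$ to be pseudo-Anosov.

\begin{lemma}\label{lem:graded}
A graded valuation $v$ with $v\circ\phi^*=v$ has a center on $X$.
\end{lemma}
\begin{proof}
The restriction of $v$ to the field generated by the $x_e$ is a Gauss valuation over $\BC(\ell)$ in any $d-1$ of the $x_e$. That is, the value of a polynomial is the least value of its terms. To see that a flip at $k$ preserves this property, omit an edge other than $k$. The property then says that $v$ is Gauss in $x_k$ over $\BC(\ell)$, and Gauss in the remaining $d-2$ variables over $\BC(\ell,x_k)$. The flip preserves both conditions.

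In particular $v(1+x_k^{\pm1})=\min(0,\pm v(x_k))$ in every triangulation. So the vectors $(-v(x_e))_e$ are the coordinates of an integral lamination. It is invariant under $\phi$ because $v$ is, and hence it is empty. Thus $v(y_j)=0$ for all $j$, and $v$ has a center on $T$.
\end{proof}

\subsection{Residues of cohomology classes}
Let $\Gamma$ be a smooth projective variety of dimension $d$, let $A\subset\Gamma$ be closed, and let $U$ be an open neighborhood of $A$. Define $\res_A$ as the composite
\[H^{d-1}(U\setminus A,\omega_\Gamma)\xrightarrow{\ \partial\ }H^d_A(\Gamma,\omega_\Gamma)\longrightarrow H^d(\Gamma,\omega_\Gamma)=\BC .\]
We apply it to classes with support in a closed set. By excision, such a class need only be given near its support. We ignore signs that depend only on $d$. The following properties come from the localization sequence and the compatibility of trace maps~\cite{RD}.
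\begin{enumerate}
\item[(R1)] If $\tau$ extends to a class $\tau'$ on $U\setminus A'$, with $A'\subset A$ closed, then $\res_A\tau=\res_{A'}\tau'$. In particular $\res_A\tau=0$ if $\tau$ extends to $U$.
\item[(R2)] If $\pi$ is a birational morphism from a smooth projective variety to $\Gamma$, then $\res_{\pi^{-1}A}\pi^*\tau=\res_A\tau$.
\item[(R3)] Let $\iota\colon\bC\to\Gamma$ be a morphism from a projective Cohen--Macaulay curve, with $\iota^{-1}A$ finite. If $\alpha$ is a section of $\omega_{\bC}$ over $\iota^{-1}(U\setminus A)$, then its Gysin class satisfies $\res_A\iota_*\alpha=\sum_{x\in\iota^{-1}A}\Res_x\alpha$.
\end{enumerate}

\section{Adjoint Reidemeister torsion as a Jacobian determinant}
Let $V\subset X$ be the fixed point scheme of $\phi$. By \eqref{eq:cocycle} the $u_w$ glue to a unit $u$ on $V$. Let $\hat V\to V$ be the \'etale double cover $m^2=u$. On $\hat V$, equation \eqref{eq:semilinear} extends $\rho_w$ to $\pi_1(M)$ by $\mu\mapsto m^{-1}b$. Thus the points of $\hat V$ are the conjugacy classes of pairs consisting of a representation of $\pi_1(M)$ and a line that is invariant under $\pi_1(\partial M)$ but not under $\pi_1(M)$. A slope $\gamma=\mu^p\lambda^q$ acts on this line by $\xi=m^p\ell^q$.

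Near a point of $V$ choose local coordinates $\ell,t_1,\dots,t_{d-1}$ on $X$. Then $V$ is cut out by the $d-1$ functions $G_i=\phi^*t_i-t_i$. Where $V$ has dimension one, it is a local complete intersection, and its dualizing sheaf is generated by
\begin{equation}\label{eq:omega}
\omega=\frac{d\log\ell\wedge dt_1\wedge\dots\wedge dt_{d-1}}{dG_1\wedge\dots\wedge dG_{d-1}} .
\end{equation}
This does not depend on the coordinates, as the construction in Lemma~\ref{lem:class} will show. We also write $\omega$ for its pullback to $\hat V$.

Let $\rho$ be irreducible with $(m^2,\ell^2)\ne(1,1)$. Conjugate it by $B$ so that $\rho(\pi_1\partial M)$ is diagonal, and let $H=\mathrm{diag}(1,-1)$. Recall from~\cite{Porti,GKY} that $\rho$ is \emph{$\gamma$-regular} if $H\otimes\gamma$ is a basis of $H_1(M;\fg)$. In that case $\BT_{M,\gamma}(\rho)$ is the sign-refined torsion for the bases $H\otimes\gamma$ and $H\otimes[\partial M]$, with the convention that it is linear in $H\otimes\gamma$. For $\gamma=\lambda$, the next statement is the formula of Porti~\cite{Porti} and Dubois~\cite{Dubois}. We need it also on components where $\ell$ is constant.

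\begin{proposition}\label{prop:torsion}
Let $x\in\hat V$ correspond to an irreducible $\rho$ with $(m^2,\ell^2)\neq(1,1)$. Then $\rho$ is $\gamma$-regular if and only if $\hat V$ is a smooth curve at $x$ and $d\xi\ne0$ there. In that case
\[\BT_{M,\gamma}(\rho)=\epsilon\,\frac{d\log\xi}{\omega}(x),\]
where the sign $\epsilon$ does not depend on $x$.
\end{proposition}
\begin{proof}
By the proof of Lemma~\ref{lem:X}(1), evaluating cocycles on $\lambda$ gives an exact sequence of two-term complexes
\[0\to[\fb\to T_\rho R]\to[\fg\to Z^1(\Pi;\fg)]\to[\fg/\fb\to\fg/\fb]\to0 .\]
The operator $\Phi=\mathrm{Ad}\,\rho(\mu)\circ\phi^*$ acts on it. Take the mapping cones of $\Phi-1$. The middle cone is the cochain complex of the presentation complex of $\pi_1(M)$, which is simple homotopy equivalent to $M$. The right cone is the cochain complex of a torus with the nontrivial rank one holonomy $(m^{-2},\ell^{-2})$. It is acyclic, and its torsion is a constant sign. The only cohomology of the left complex is $T_xX$.

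Consequently $H^1(M;\fg)$ and $H^2(M;\fg)$ are the kernel and cokernel of $d\phi-1$ on $T_xX$. The torsion of $M$ is the torsion of this map, with the same basis in source and target. The signs in the multiplicativity of torsion depend only on the dimensions of the chain and cohomology groups, so they are the same for all regular $\rho$.

The kernel is the Zariski tangent space of $\hat V$, and evaluation on $H\otimes\gamma$ is $2\,d\log\xi$. This gives the first assertion. On the cokernel, evaluation on $H\otimes[\partial M]$ is $2\,d\log\ell$, up to a sign fixed by orientations. Extend $d\log\xi$ to a covector $\kappa$ on $T_xX$. The torsion is then $\epsilon\det(d\phi-1+\ell\partial_\ell\otimes\kappa)$. In the coordinates $\log\ell,t_1,\dots,t_{d-1}$, this matrix has rows $\kappa,dG_1,\dots,dG_{d-1}$. By \eqref{eq:omega} its determinant is $d\log\xi/\omega$.
\end{proof}

\begin{definition}\label{def:term}
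Let $\rho$ be irreducible, and suppose that its point $x$ is an isolated solution of $\xi=z$ on $\hat V$, with $z\neq\pm1$. We put
\[\frac1{\BT_{M,\gamma}(\rho)}=\epsilon\Res_x\frac{z\,\omega}{\xi-z}.\]
\end{definition}
By Proposition~\ref{prop:torsion} this is the usual inverse torsion whenever the latter is defined. For generic $z$ it is new only on generically nonreduced components.

\section{The boundary eigenvalues}
We need two facts about $u_w$ and $\ell$ away from the fixed locus. The first extends the relation in $K_2$ satisfied by the eigenvalues on the character variety~\cite{CCGLS}.

\begin{lemma}\label{lem:twoform}
There are regular $2$-forms $\vartheta_w$ on $X_w$, each a finite sum of forms $d\log f\wedge d\log f'$ with $f,f'\in K^*$, such that
\[\vartheta_{w'}-\vartheta_w=d\log\frac{c_{w'}}{c_w}\wedge d\log\ell,\qquad \phi^*\vartheta_w-\vartheta_w=d\log u_w\wedge d\log\ell .\]
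\end{lemma}
\begin{proof}
We use the Steinberg group, with the notation of~\cite[\S9]{Milnor}. Let $\CO$ be a local ring and let $\rho\colon\Pi\to\SL_2(\CO)$ have $\rho(\lambda)$ upper triangular. Since $\Pi$ is free, $\rho$ has a lift $\tilde\rho$ to the central extension $\mathrm{St}(\CO)$ of $\SL(\CO)$. Since $\lambda$ is a product of commutators, $\tilde\rho(\lambda)$ does not depend on the lift. Define $\Theta(\rho)\in K_2(\CO)$ by
\[\tilde\rho(\lambda)=\Theta(\rho)\,h_{12}(\ell)\,x_{12}(*).\]
As $\phi(\lambda)=\lambda$, we have $\Theta(\rho\circ\phi)=\Theta(\rho)$. Conjugation by $b=b(a,t)$ lifts to conjugation by $x_{12}(t)h_{13}(a)$, and $[h_{13}(a),h_{12}(\ell)]=\{a,\ell\}$. Hence $\Theta(b\rho b^{-1})=\Theta(\rho)\{a,\ell\}$.

Let $\vartheta_w$ be the image of $\Theta(\rho_w)\in K_2(K)$ under $\{f,f'\}\mapsto d\log f\wedge d\log f'$. The two identities follow from \eqref{eq:change} and \eqref{eq:semilinear}. For $x\in X_w$ the class comes from $K_2(\CO_{X,x})$, which is generated by symbols of units~\cite{DS}. So $\vartheta_w$ is regular at $x$.
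\end{proof}

The form $\vartheta_w$ is closed and has at most simple poles. It is therefore logarithmic wherever its poles lie in a normal crossing divisor. In particular $\vartheta_{w_0}$ is a linear combination of the forms $d\log y_i\wedge d\log y_j$ with constant coefficients.

The second fact is our main use of smallness.

\begin{lemma}\label{lem:tree}
Let $\fp\in X_w$ be the generic point of an irreducible $\phi$-invariant subvariety of $X$. Let $v$ be a valuation of its residue field $k$ such that $v\circ\phi^*=v$. If $v$ has no center on $X$, then $(v(u_w),v(\ell))\ne(0,0)$.
\end{lemma}
\begin{proof}
Suppose that both values are zero, and let $\sigma=\phi^*$ act on $k$. By \eqref{eq:semilinear} and Lemma~\ref{lem:X}(3), there are $\rho\colon\Pi\to\SL_2(k)$ and a matrix $b=b(a,t)$ with these properties:
\begin{itemize}
\item $\sigma(\rho(w_i))=b\,\rho(\phi(w_i))\,b^{-1}$ for all $i$;
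\item $b$ and $\rho(\lambda)$ are upper triangular, with diagonal entries of value zero;
\item $v(\tr\rho(w'))<0$ for some $w'\in\Pi$.
\end{itemize}
By Theorem~\ref{thm:AKE} we may assume that $v$ is discrete. Let $\CO$ be its valuation ring and $\mathfrak m$ the maximal ideal.

Both $\mathrm{GL}_2(k)$ and $\sigma$ act on the tree of homothety classes of lattices in $k^2$. By the first property, $\rho$ and $\mu\mapsto\sigma^{-1}b$ define an action of $\pi_1(M)$. By the second, $\mu$ and $\lambda$ preserve the lattice $\mathfrak m^{-N}e_1\oplus\CO e_2$ for large $N$. By the third, $w'$ has no fixed point. After subdividing the tree, Theorem~\ref{thm:CS} contradicts the smallness of $M$.
\end{proof}

\section{The torsion form at infinity}
\subsection{Logarithmic fixed points}
A \emph{good compactification} of $X$ is a smooth projective variety $\bX\supset X$ such that $D=\bX\setminus X$ is a simple normal crossing divisor and $X\to\BP^{2g-1}$ extends to $\bX$. Let $\CL$ be the pullback of $\CO(1)$. A generator $w\in\{w_1,\dots,w_{2g}\}$ is \emph{adapted} at a point of $\bX$ if $c_w$ generates $\CL$ there. Near such a point $\vartheta_w$ is a section of $\Omega^2_{\bX}(\log D)$.

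\begin{definition}
Let $W$ be a smooth projective variety with surjective morphisms $f_1,f_2\colon W\to\bX$ such that $f_1^*\ell=f_2^*\ell$. We call $W$ \emph{admissible} if, for each component $D_i$ of $D$, the positive and negative parts of $f_1^*D_i-f_2^*D_i$ are disjoint. In that case let $Z_W$ be the set of $z\in W$ such that $f_1(z)=f_2(z)$, and such that $f_1^*t/f_2^*t$ takes the value $1$ at $z$ for a local equation $t$ of each $D_i$.
\end{definition}

Admissibility is achieved by blowing up over $D$ and is preserved by further blow-ups. It makes each ratio $f_1^*t/f_2^*t$ a morphism to $\BP^1$ locally, so $Z_W$ is closed. Near $Z_W$ we have $f_1^*D_i=f_2^*D_i$.

\begin{lemma}\label{lem:double}
Suppose that $f_1^{-1}D\cup f_2^{-1}D$ is contained in a simple normal crossing divisor, two of whose components $E,E'$ pass through $z\in Z_W$. If $\vartheta$ is a section of $\Omega^2_{\bX}(\log D)$ near $f_1(z)$, then the double residue of $f_1^*\vartheta-f_2^*\vartheta$ along $E\cap E'$ vanishes at $z$.
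\end{lemma}
\begin{proof}
The double residue of $f_1^*\vartheta$ at $z$ is determined by the double residues of $\vartheta$ at $f_1(z)$ and the multiplicities of $E$ and $E'$ in the $f_1^*D_i$. These data are the same for $f_2$.
\end{proof}

For $a\in\BZ$ put $\CN_a=f_2^*\omega_{\bX}(D)\otimes(f_1^*\CL\otimes f_2^*\CL^{-1})^{a}$.

\begin{lemma}\label{lem:class}
There are classes $\delta_a\in H^{d-1}_{Z_W}(W,\CN_a)$, compatible with pullback along morphisms of admissible varieties over $\bX\times\bX$. Near a point of $Z_W$ lying over $X_w$, in local coordinates $\ell,t_1,\dots,t_{d-1}$ on $X$, the class $\delta_a$ is represented by the \v Cech cocycle
\[\Big(\frac{f_1^*c_w}{f_2^*c_w}\Big)^{a}\ \frac{f_2^*(d\log\ell\wedge dt_1\wedge\dots\wedge dt_{d-1})}{\prod_i(f_1^*t_i-f_2^*t_i)} .\]
\end{lemma}
\begin{proof}
Let $Q$ be the logarithmic product of $(\bX,D)$ with itself~\cite[\S1.1]{KS}, with projections $f_1,f_2$. Locally it is obtained from $\bX\times\bX$ by adjoining $(f_1^*t/f_2^*t)^{\pm1}$ for the equations $t$ of the $D_i$. It is smooth and contains $X\times X$ as a dense open set. The diagonal lifts to a closed subvariety $\Delta\cong\bX$ with conormal bundle $\Omega^1_{\bX}(\log D)$.

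The bundle $\CN_a$ on $Q$ restricts on $\Delta$ to the determinant of the conormal bundle. So $\Delta$ has a fundamental class in $H^d_\Delta(Q,\CN_a)$, which is annihilated by the ideal of $\Delta$. Since $\ell$ is a unit on $X$, the function $h=f_1^*\ell/f_2^*\ell-1$ is regular on $Q$. It vanishes on $\Delta$. Let $Q_1$ be the divisor $h=0$. As $H^{d-1}_\Delta(Q,\CN_a)=0$, there is an exact sequence
\[0\to H^{d-1}_\Delta(Q_1,\CN_a)\to H^d_\Delta(Q,\CN_a)\xrightarrow{\ h\ }H^d_\Delta(Q,\CN_a).\]
Hence the fundamental class comes from a unique class on $Q_1$. A neighborhood of $Z_W$ maps to $Q_1$, and $Z_W$ is the preimage of $\Delta$. Let $\delta_a$ be the pullback. Over $X$ the diagonal has the equations $h$ and $f_1^*t_i-f_2^*t_i$, and passing to $Q_1$ removes $h$ from the denominator of the cocycle. This gives the formula.
\end{proof}

\subsection{Directions of the ends}
A \emph{model} is a pair $(\bX,\Gamma)$ of good compactifications such that $\phi$ and the identity extend to morphisms $f_1$ and $f_2\colon\Gamma\to\bX$ that make $\Gamma$ admissible. By resolution of singularities, every good compactification is the $\bX$ of some model, and models form a directed set under domination. Put $D_\Gamma=\Gamma\setminus X$. As sets, $Z_\Gamma\cap X=V$.

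By \eqref{eq:cocycle} the rule $f_1^*c_w\mapsto u_wf_2^*c_w$ defines a rational map of line bundles $\psi\colon f_1^*\CL\dashrightarrow f_2^*\CL$. It is an isomorphism over $X$. For a prime divisor $E$ put
\[\nu(E)=(\ord_E\psi,\ \ord_E\ell)\in\BZ^2 .\]

\begin{proposition}\label{prop:rays}
There is a model with the following property. For each $z\in Z_\Gamma\cap D_\Gamma$, the vectors $\nu(E)$ of the components $E$ of $D_\Gamma$ through $z$ are positive multiples of a single nonzero vector.
\end{proposition}
\begin{proof}
In any model these vectors are collinear. Indeed, let $w$ be adapted at $f_1(z)=f_2(z)$, so that $u_w$ represents $\psi$ near $z$. By Lemmas~\ref{lem:twoform} and~\ref{lem:double}, the double residue of $d\log u_w\wedge d\log\ell$ along $E\cap E'$ is zero. This residue is $\det(\nu(E),\nu(E'))$.

Call $z\in Z_\Gamma\cap D_\Gamma$ \emph{bad} if the stated property fails at $z$. The bad points form a compact set in the complex topology. A morphism of models maps $Z_{\Gamma'}\cap D_{\Gamma'}$ to $Z_\Gamma\cap D_\Gamma$. The vectors at a point upstairs are nontrivial nonnegative combinations of those at its image, so bad points map to bad points. Suppose that every model has a bad point. By compactness there is a compatible system $(z_\Gamma)$ of bad points. Choose a valuation $v$ of $K$ that dominates the local ring $\bigcup_\Gamma\CO_{\Gamma,z_\Gamma}$.

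Fix one model, and let $x=f_2(z_\Gamma)$ be the center of $v$ on $\bX$. Let $w$ be adapted at $x$, and let $t$ be a local equation of $D$ there. In the value group, let $\Lambda$ be the smallest convex subgroup containing $v(t)$, and $\Lambda'$ the largest one not containing it. The center $\fp$ of the valuation $v\bmod\Lambda$ lies in $X_w$. Its local ring $\CO_\fp$ is obtained from $\CO_{\bX,x}$ by inverting the elements with value in $\Lambda$. We claim:
\begin{itemize}
\item[$(*)$] Each $a\in\CO_\fp^*$ is a unit times a Laurent monomial in the boundary equations, at the center of $v$ on some good compactification. If $v(a)\ge0$, we can also make $a$ regular there.
\end{itemize}
To see this, write $a=a_1/a_2$ with $a_i\in\CO_{\bX,x}$ and $v(a_i)<Nv(t)$ for some $N$. Extend the ideals $(a_i,t^N)$ to coherent ideals $I_i\supset\CO(-ND)$. Make $I_1$, $I_2$ and $I_1+I_2$ invertible by blowing up over $D$. At the new center, each of these ideals is generated by any of its generators of least value. This proves $(*)$.

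By $(*)$ and the definition of $Z_\Gamma$, we have $v(\phi^*a)=v(a)$ for all $a\in\CO_\fp^*$. If $f$ lies in the maximal ideal of $\CO_\fp$, apply this to $t^N$ and $t^N+f$. We get $v(\phi^*f)\ge Nv(t)$ for all $N$. Thus $\phi^*$ is a local homomorphism from $\CO_\fp$ to the valuation ring of $v\bmod\Lambda$, which means that $\phi(\fp)=\fp$.

On the residue field of $\fp$, the valuation $v$ induces a $\phi$-invariant valuation with values in $\Lambda/\Lambda'$. Its center lies in $D$, because $t$ has positive value. By Lemma~\ref{lem:tree}, one of $v(u_w)$ and $v(\ell)$ lies outside $\Lambda'$. So some monomial $\beta$ in $u_w$ and $\ell$ satisfies $v(\beta/t)\ge0$. By $(*)$, in some model $\beta$ vanishes along every component of $D_\Gamma$ through $z_\Gamma$. The collinear vectors $\nu(E)$ at $z_\Gamma$ then lie in an open half-plane. So $z_\Gamma$ is not bad, a contradiction.
\end{proof}

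We fix such a model from now on. Then $Z_\Gamma\cap D_\Gamma$ is a disjoint union of closed sets $A_\nu$, indexed by a finite set $\CR$ of primitive vectors in $\BZ^2$. Each component $E$ of $D_\Gamma$ that meets $A_\nu$ has $\nu(E)\in\BZ_{>0}\,\nu$.

\subsection{Vanishing of the residues}
Let $n=(n_1,n_2)\in\BZ^2$. Pullback of logarithmic forms and multiplication by $\psi^{n_1}\ell^{n_2}$ give a rational map $\CN_{n_1}\dashrightarrow\omega_\Gamma(D_\Gamma)$ that is regular on $X$. Let $\tau_n\in H^{d-1}_V(X,\omega_X)$ be the image of $\delta_{n_1}$. By Lemma~\ref{lem:class}, $\tau_n$ is the Gysin class of $u^{n_1}\ell^{n_2}\omega$ wherever $V$ has dimension one.

\begin{proposition}\label{prop:residue}
If $\nu\in\CR$ and $n\cdot\nu\ge0$, then $\res_{A_\nu}\tau_n=0$.
\end{proposition}

If $n\cdot\nu>0$, then $\psi^{n_1}\ell^{n_2}$ vanishes along $D_\Gamma$ near $A_\nu$. So $\tau_n$ extends across $A_\nu$, and (R1) applies. The case $n\cdot\nu=0$, which includes $n=0$, needs a deformation and two lemmas.

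Let $\ve$ be the automorphism of $K(s)$ given by
\[\ve(y_j)=(1+js)\,y_j\quad(1\le j\le d-1),\qquad \ve(y_d)=y_d,\qquad \ve(s)=s .\]
It fixes $\ell$. Extend $\phi^*$ to $K(s)$ by $\phi^*s=s$. Choose a birational morphism $W\to\Gamma\times\BP^1$ such that the embeddings $\phi^*,\ve\colon K\to K(s)$ define morphisms $f_1,f_2\colon W\to\bX$ that make $W$ admissible. Define $\psi$ on $W$ by $f_1^*c_{w_0}\mapsto u_{w_0}f_2^*c_{w_0}$, and define $\nu(E)$ as before. After further blow-ups, a single simple normal crossing divisor contains $f_1^{-1}D$, $f_2^{-1}D$, the divisors of $\psi,s,y_1,\dots,y_d$, and the Jacobian divisor of $(f_2,s)$.

Let $S$ be the strict transform of $\Gamma\times\{0\}$, with its birational morphism $\pi\colon S\to\Gamma$. On $S$, the maps $f_1,f_2,\psi$ are pulled back from $\Gamma$. Hence $Z_W\cap S=\pi^{-1}Z_\Gamma$.

For a prime divisor $E$ on $W$ or on a blow-up of $W$, let $\ld_i(E)\ge0$ be its log discrepancy over the pair
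\[(\bX\times\BP^1,\ D\times\BP^1+\bX\times\{0\}),\]
taken through the birational morphism $(f_i,s)$. Since the pair has simple normal crossings, $\ld_i(E)=0$ exactly when $\ord_E$ is a monomial valuation along a stratum of the pair. Let $P=S+P'$ be the sum of the prime divisors of $W$ with $\ld_2=0$. Away from $s=\infty$, the product with $ds/s$ gives a regular map
\begin{equation}\label{eq:pullback}
f_2^*\omega_{\bX}(D)\longrightarrow\omega_W(P).
\end{equation}

\begin{lemma}\label{lem:places}
Let $E\ne S$ be a prime divisor over $W$ with $\ld_2(E)=0$ whose image in $W$ meets $Z_W$. Then $\ord_Es>0$, $f_2(E)\subset D$ and $\nu(E)\neq0$.
\end{lemma}
\begin{proof}
For a valuation $v$ of $K$ and $r\ge0$, define a valuation $v_r$ of $K(s)$ by $v_r(\sum a_ks^k)=\min_k(v(a_k)+kr)$. Since $\ld_2(E)=0$, we have $\ord_E\circ\,\ve=v_r$. Here $r=\ord_Es\geq0$, and $v$ is trivial or monomial along a stratum of $D$. In particular $\ord_E(1+js)=0$.

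We first show that $\ld_1(E)=0$. Write $\operatorname{div}\Omega+D=D'$. This divisor is supported on $D$, and
\[1+\ord_E\Big(f_i^*\Omega\wedge\frac{ds}s\Big)=\ld_i(E)+\ord_Ef_i^*D'\qquad(i=1,2).\]
On $T$ the form $\Omega$ is a monomial times $\bigwedge_jd\log y_j$. By this and Lemma~\ref{lem:X}(2), the two forms on the left differ by a constant times a product of powers of the $1+js$. So the left side does not depend on $i$. Neither does the last term, because the image of $E$ meets $Z_W$. Hence $\ld_1(E)=0$.

The monomial valuations $\ord_E\circ\,\phi^*$ and $\ord_E\circ\,\ve$ have the same weights. Their strata in $\bX$ are components of the same intersection of the $D_i$, and they have a point $f_1(z)=f_2(z)$ in common. So the two valuations are equal. Therefore $\ord_E=v'_r$, where $v'\circ\phi^*=v$.

Next we show that $v=v'$. For $f\in\BC[y_1,\dots,y_d]$, the element $\ve f$ is a polynomial in $s$ with constant term $f$. Hence $v(f)=v'_r(\ve f)\le v'(f)$. The same is true of $\ve^{-1}f$ after multiplication by powers of the $1+js$, so $v'(f)=v_r(\ve^{-1}f)\le v(f)$. Thus $v=v'$, and $v$ is invariant under $\phi$.

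Since $E\ne S$, the valuation $v$ is nontrivial. So its center $f_2(E)$ lies in $D$. Since $\ord_E\circ\,\phi^*=\ord_E\circ\,\ve$, we have $\nu(E)=(v(u_{w_0}),v(\ell))$. This is nonzero by Lemma~\ref{lem:tree}.

Finally suppose that $r=0$. Then every coefficient of $\ve f$ has value at least $v(f)$. So for each $s_0\in\BC$, the operator $f\mapsto(\ve f)|_{s=s_0}$ does not decrease $v$. For transcendental $s_0$, this operator has distinct eigenvalues on distinct monomials in $y_1,\dots,y_{d-1}$. Each homogeneous component of $f$ is then a linear combination of iterates of $f$, and so has value at least $v(f)$. Thus $v$ is graded, contrary to Lemma~\ref{lem:graded}.
\end{proof}

\begin{lemma}\label{lem:Y}
For $\nu\in\CR$, let $Y$ be the intersection of $Z_W$ with the union of the components $E$ of $P'$ such that $\nu(E)\in\BZ_{>0}\,\nu$.
\begin{enumerate}
\item $Y$ is open and closed in $Z_W\cap P'$, and $s=0$ on $Y$.
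\item If $n\cdot\nu=0$, then $\psi^{n_1}\ell^{n_2}$ is an isomorphism near $Y$.
\item $Y\cap S=\pi^{-1}(A_\nu)\cap P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in Z_W\cap P'$. Then $s(z)=0$ by Lemma~\ref{lem:places}. Let $w$ be adapted at $f_1(z)$ and put $r=c_w/c_{w_0}$. Near $z$ the map $\psi$ is represented by $U=u_{w_0}\,\phi^*r/\ve r$. Lemma~\ref{lem:twoform} gives
\[d\log U\wedge d\log\ell=(f_1^*\vartheta_w-f_2^*\vartheta_w)+(\ve\vartheta_{w_0}-\vartheta_{w_0}).\]
The first bracket has no double residues at $z$, by Lemma~\ref{lem:double}. Since $\vartheta_{w_0}$ has constant coefficients, each term of the second bracket has a factor $d\log(1+js)$, which is regular at $z$. So it has no double residues at $z$ either. Hence the vectors $\nu(E)$ of all prime divisors through $z$ are collinear. This proves (2).

If two components $E,E'$ of $P'$ pass through $z$, their vectors are nonzero by Lemma~\ref{lem:places}. If they had opposite directions, a monomial valuation along $E\cap E'$ with suitable positive integer weights would have $\ld_2=0$ and vector zero. This is excluded by the same lemma, and (1) follows.

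Let $z\in Z_W\cap S$ lie on a component $E$ of $P'$. Then $\pi(z)\in Z_\Gamma\cap D_\Gamma$, say $\pi(z)\in A_{\nu'}$. By normal crossings, the orders of $\psi|_S$ and $\ell|_S$ along $E\cap S$ form the vector $\nu(E)$. Since $\psi|_S$ and $\ell|_S$ are pulled back from $\Gamma$, this vector is a positive multiple of $\nu'$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
Assume that $n\cdot\nu=0$. Then $\psi^{n_1}\ell^{n_2}$ is an isomorphism near $A_\nu$ in $\Gamma$. Its pullback to $S$ and the residue of \eqref{eq:pullback} along $S$ give a map $\CN_{n_1}|_S\to\omega_S(P'|_S)$ that is regular near $\pi^{-1}A_\nu$. The image of $\delta_{n_1}$ extends $\pi^*\tau_n$ across $\pi^{-1}(A_\nu)\setminus P'$, as a class with coefficients in $\omega_S$. Call the extension $\tau_S$. By (R1), (R2) and Lemma~\ref{lem:Y}(3),
\[\res_{A_\nu}\tau_n=\res_{Y\cap S}\tau_S .\]

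By Lemma~\ref{lem:Y}, $Y$ has a neighborhood $W^\circ$ in $W$ such that $W^\circ\cap Z_W\cap P'=Y$ and on which \eqref{eq:pullback} and $\psi^{n_1}\ell^{n_2}$ are regular. On $W^\circ$ they map $\delta_{n_1}$ to a class with coefficients in $\omega_W(P)$. Let $\tau_P\in H^{d-1}_{Z_W}(W^\circ,\omega_P)$ be its image in $\omega_P=\omega_W(P)/\omega_W$.

The natural map $\omega_S\to\omega_P$ is an isomorphism away from $P'$. So on $W^\circ\setminus Y$ it sends $\tau_S$ to the restriction of $\tau_P$. Since $\tau_P$ is defined on all of $W^\circ$, the boundary $\partial\tau_S\in H^d_{Y\cap S}(S,\omega_S)$ maps to zero in $H^d_Y(P,\omega_P)$. The set $Y$ is closed in the projective scheme $P$, and the trace of $S$ factors as
\[H^d(S,\omega_S)\to H^d(P,\omega_P)\to H^{d+1}(W,\omega_W)=\BC .\]
Therefore $\res_{Y\cap S}\tau_S=0$.
\end{proof}

\section{Proof of the vanishing identity}
\begin{theorem}\label{thm:main}
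Let $M$ be a small hyperbolic once-punctured surface bundle and let $\gamma$ be any slope. For all but finitely many $c\in\BC$, the set $\tr_\gamma^{-1}(c)$ of irreducible characters is finite and
\[\sum_{[\rho]\in\tr_\gamma^{-1}(c)}\frac1{\BT_{M,\gamma}(\rho)}=0 .\]
Terms on nonreduced components, if there are any, are understood as in Definition~\ref{def:term}.
\end{theorem}

We first describe $\hat V$, and then prove a residue theorem on it.

\begin{lemma}\label{lem:curve}
The map $(m,\ell)\colon\hat V\to(\BC^*)^2$ is proper, and its image has dimension at most one. It takes finitely many values at reducible representations. Each infinite fiber contains a representation that is reducible or is central on $\pi_1(\partial M)$.
\end{lemma}
\begin{proof}
Every limit point of $V$ in $\Gamma\setminus X$ lies in some $A_\nu$. There $u^{n_1}\ell^{n_2}$ tends to zero when $n\cdot\nu>0$. This proves properness. Lemma~\ref{lem:twoform} shows that $d\log u\wedge d\log\ell$ vanishes on the smooth part of $V_{\mathrm{red}}$, which bounds the dimension of the image.

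Since $b_1(M)=1$, the reducible representations of $\pi_1(M)$ have finitely many characters on $\Pi$. By Lemma~\ref{lem:X}(3) they form a complete subvariety of $V$, on which $u$ and $\ell$ take finitely many values.

An infinite fiber contains a complete irreducible curve, along which the character of $\pi_1(M)$ is constant. An irreducible character that is not central on the boundary gives at most two points of $\hat V$. This proves the last assertion.
\end{proof}

So there are finitely many infinite fibers. Their union is the preimage of a complete subset $A_0\subset V$. Let $C\subset\hat V$ be its complement. Since $V$ is locally cut out by $d-1$ equations, $C$ is a local complete intersection of pure dimension one. It has no complete component. For a monomial $\xi=m^p\ell^q$ and $\nu=(\nu_1,\nu_2)$, put $\la\xi,\nu\ra=p\nu_1+2q\nu_2$. At the ends of $C$ over $A_\nu$, the order of $\xi$ has the sign of $\la\xi,\nu\ra$.

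\begin{proposition}\label{prop:global}
Let $\xi$ and $\eta$ be monomials in $m$ and $\ell$ such that
\begin{equation}\label{eq:degree}
\la\eta,\nu\ra\ge\min\big(0,\la\xi,\nu\ra\big)\qquad\text{for all }\nu\in\CR .
\end{equation}
If $z\in\BC^*$ is not the limit of $\xi$ at an end of $C$, then
\[\sum_{x\in C,\ \xi(x)=z}\Res_x\frac{\eta\,\omega}{\xi-z}=0 .\]
\end{proposition}
\begin{proof}
The sum is finite because every component of $C$ has an end. Choose a projective curve $\bC$ that contains $C$ as a schematically dense open set, and to which $C\to\Gamma$ and $\xi\colon C\to\BP^1$ extend. The finite set $\bC\setminus C$ is the union of the preimages $\bC_A$ of the sets $A=A_0$ and $A=A_\nu$. By the residue theorem on $\bC$, it suffices to show that the residues over each $\bC_A$ sum to zero.

For a monomial $\eta'$, the Gysin class of $\eta'\omega$ is $2\tau_n$ if $\eta'=m^{2n_1}\ell^{n_2}$. It is zero if the exponent of $m$ is odd, since the two sheets of $\hat V\to V$ cancel. The class $\tau_n$ is defined across $A_0$. So (R1), (R3) and Proposition~\ref{prop:residue} give
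\begin{equation}\label{eq:cluster}
\sum_{x\in\bC_A}\Res_x\eta'\omega=0\qquad\text{if $A=A_0$, or if $A=A_\nu$ and $\la\eta',\nu\ra\ge0$.}
\end{equation}

Suppose that $A=A_0$, or that $A=A_\nu$ with $\la\xi,\nu\ra\ge0$. Then $\xi$ takes finitely many values on $\bC_A$, all different from $z$ and $\infty$. At these values $1/(\xi-z)$ agrees to any prescribed order with a polynomial in $\xi$. Now apply \eqref{eq:cluster} to $\eta\xi^k$ for $k\ge0$.

If $A=A_\nu$ and $\la\xi,\nu\ra<0$, then $\xi=\infty$ on $\bC_A$. Expand $1/(\xi-z)=\sum_{k\ge1}z^{k-1}\xi^{-k}$ and apply \eqref{eq:cluster} to $\eta\xi^{-k}$. In both cases \eqref{eq:degree} provides the required inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be the eigenvalue of $\gamma$, and write $c=z+z^{-1}$. Exclude the following values of $z$: the values $\pm1$, the limits of $\xi$ at the ends of $C$, and the values of $\xi$ on $\hat V\setminus C$ and at reducible representations. These are finitely many by Lemma~\ref{lem:curve}.

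If $\rho$ is irreducible and $\tr\rho(\gamma)=c$, the $z$-eigenline of $\rho(\gamma)$ is invariant under $\pi_1(\partial M)$ but not under $\pi_1(M)$. So $\tr_\gamma^{-1}(c)$ is in bijection with $\{x\in C\mid\xi(x)=z\}$. The monomial $\eta=1$ satisfies \eqref{eq:degree}. The theorem follows from Propositions~\ref{prop:torsion} and~\ref{prop:global}.
\end{proof}

\begin{corollary}\label{cor:detect}
A nontrivial small fibered knot in $S^3$ is hyperbolic if and only if \eqref{eq:vanishing} holds for its meridian and generic $c$.
\end{corollary}
\begin{proof}
A nontrivial small knot is hyperbolic or a torus knot. In the first case apply Theorem~\ref{thm:main}. In the second case the sum is $\pm2$ by~\cite{TY}.
\end{proof}

\section{Closed manifolds obtained by Dehn surgery}
Let $M(\gamma)$ be the Dehn filling of $M$ along $\gamma$. If it is nondegenerate, then it has finitely many characters, and its adjoint torsion is defined at each irreducible one.

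\begin{theorem}\label{thm:closed}
Let $M$ be the exterior of a small hyperbolic fibered knot in $S^3$. For all but finitely many slopes $\gamma$, if $M(\gamma)$ is nondegenerate then
\[\sum_{[\rho]\ \mathrm{irreducible}}\frac1{\BT_{M(\gamma)}(\rho)}=0 .\]
\end{theorem}
\begin{proof}
Take $\mu$ to be the meridian. Complete $\gamma$ to a basis $\gamma,\gamma'$ of $\pi_1(\partial M)$, with eigenvalues $\xi,\xi'$. We use the surgery formula~\cite[Theorem~4.1]{Porti}, which comes from the Mayer--Vietoris sequence. It says that an irreducible representation of $\pi_1M(\gamma)$ with $\xi'^2\ne1$ and vanishing adjoint cohomology is $\gamma$-regular on $M$, and that
\begin{equation}\label{eq:surgery}
\frac1{\BT_{M(\gamma)}(\rho)}=\pm\frac{(\xi'-\xi'^{-1})^2}{\BT_{M,\gamma}(\rho)} .
\end{equation}
As in Proposition~\ref{prop:torsion}, the sign does not depend on $\rho$.

We begin by discarding three finite sets of slopes. First discard those with $\la\xi,\nu\ra=0$ for some $\nu\in\CR$.

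Next put $t_\nu=2\la\xi',\nu\ra/\la\xi,\nu\ra$. If an integer lies strictly between $t_\nu$ and $t_{\nu'}$, then
\[\frac1{|\la\xi,\nu\ra|}+\frac1{|\la\xi,\nu'\ra|}\le|t_\nu-t_{\nu'}|=\frac{4\,|\det(\nu,\nu')|}{|\la\xi,\nu\ra\la\xi,\nu'\ra|}.\]
So $\nu$ and $\nu'$ are independent, and $|\la\xi,\nu\ra|+|\la\xi,\nu'\ra|\le4|\det(\nu,\nu')|$. Discard the finitely many slopes for which this happens. For the others there is an integer $k$ with $0\le t_\nu+k\le1$ for all $\nu\in\CR$. Then the monomials $\xi'^2\xi^k$, $\xi'^{-2}\xi^{1-k}$ and $1$ satisfy \eqref{eq:degree}.

The representations in $\hat V$ are nonabelian, since $\Pi$ is the commutator subgroup. As $\mu$ normally generates $\pi_1(M)$, they have $\rho(\mu)\ne\pm I$, and the reducible ones have $m^2\ne1$. By Lemma~\ref{lem:curve}, $\hat V$ has only finitely many \emph{parabolic} points, by which we mean points with $m^2=\ell^2=1$. Each of them sends at most one slope to $\pm I$. Discard these slopes too.

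Now assume that $M(\gamma)$ is nondegenerate. It has no nonabelian reducible representation, since the semisimplification of one would have nonzero $H^1$. A reducible point of $\hat V$ with $\xi=1$ would give such a representation, because $\rho(\gamma)$ commutes with $\rho(\mu)$ and $m^2\ne1$. So $\xi\ne1$ at all reducible points, and hence on $\hat V\setminus C$. Thus $1$ is not the limit of $\xi$ at an end of $C$.

Apply Proposition~\ref{prop:global} with $z=1$ to the three monomials above. Since $\xi'^2\xi^k+\xi'^{-2}\xi^{1-k}-2\equiv(\xi'-\xi'^{-1})^2$ modulo $\xi-1$, we get
\begin{equation}\label{eq:closed}
\sum_{x\in C,\ \xi(x)=1}\Res_x\frac{(\xi'-\xi'^{-1})^2\,\omega}{\xi-1}=0 .
\end{equation}

Near a parabolic point, let $t$ and $t'$ be the $(1,2)$-entries of $\rho(\gamma)$ and $\rho(\gamma')$. Commutativity gives $t(\xi'-\xi'^{-1})=t'(\xi-\xi^{-1})$ on the scheme $C$, and $t$ is a unit by our choice of $\gamma$. So the form in \eqref{eq:closed} is regular there.

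At every other point with $\xi=1$ we have $\xi'^2\ne1$, and hence $\rho(\gamma)=I$. These points correspond two to one to the irreducible characters of $M(\gamma)$. By Proposition~\ref{prop:torsion} and \eqref{eq:surgery}, their residues equal $1/\BT_{M(\gamma)}(\rho)$ up to a common sign. The theorem follows from \eqref{eq:closed}.
\end{proof}

\end{document}
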